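# A number-operator proof of the classification of finite-dimensional simple modules over type I map superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calixto and Macedo showed that every finite-dimensional simple module over a type I map superalgebra is a tensor product of Kac-like modules and evaluation modules. We give a short proof from textbook facts. The main step uses one quadratic operator, which kills singular vectors and acts in degree $k$ as $k$ plus a nilpotent operator. As a supplement, we give a single formula for the extension groups in their second main theorem.

## 1. The theorem and previous work

We work over $\mathbb C$. Let $\mathfrak g$ be $\mathfrak{sl}(m|n)$ or $\mathfrak{osp}(2|2n)$, with $1\le m\le n$ and $n\ge2$. Recall from [K] that $\mathfrak g=[\mathfrak g,\mathfrak g]$ and that $\mathfrak g$ has a grading
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1,\qquad \mathfrak g_0=\mathfrak s\oplus\mathbb Cz .$$
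Here $\mathfrak g_0$ is the even part, $\mathfrak s$ is semisimple, $z$ is central in $\mathfrak g_0$, and $\mathfrak g_{\pm1}$ are nontrivial simple $\mathfrak s$-modules.

Let $A$ be a finitely generated commutative unital algebra. Write $\mathfrak a[I]=\mathfrak a\otimes I$ and $x(a)=x\otimes a$. The *map superalgebra* $\mathfrak g[A]$ has bracket $[x(a),y(b)]=[x,y](ab)$. An *evaluation module* at a maximal ideal $\mathfrak m$ is the pullback of a $\mathfrak g$-module along $\mathrm{ev}_{\mathfrak m}\colon A\to A/\mathfrak m=\mathbb C$.

For a quotient $B$ of $A$ and a $\mathfrak g_0[B]$-module $M$, the *Kac-like module* is
$$K_B(M)=U(\mathfrak g[B])\otimes_{U(\mathfrak g_0[B]\oplus\mathfrak g_1[B])}M\;\cong\;\Lambda(\mathfrak g_{-1}[B])\otimes M,$$
where $M$ is even and $\mathfrak g_1[B]M=0$. We regard it as a $\mathfrak g[A]$-module, graded by exterior degree.

A *datum* $(\mathfrak m,\theta,V)$ consists of a maximal ideal $\mathfrak m$, a linear form $\theta\in A^*$ vanishing on some power of $\mathfrak m$, and a finite-dimensional simple $\mathfrak s$-module $V$. It determines:

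- the simple $\mathfrak g_0[A]$-module $M=V$, on which $z(a)$ acts as $\theta(a)$ and $s(a)$ acts as $\mathrm{ev}_{\mathfrak m}(a)s$ for $s\in\mathfrak s$;
- the ideal $J=\{a\in\mathfrak m:\theta(aA)=0\}$, for which $\mathfrak g_0[J]M=0$.

In [CM] these are written $\Theta\boxtimes V^{\mathfrak m}$ and $\mathsf k_\Theta$. Call the datum *thick* if $\theta(\mathfrak m)\neq0$, that is, if $\mathfrak m^N\subseteq J\subsetneq\mathfrak m$ for some $N>1$. In that case $J$ is the largest ideal in $\ker\theta$, because any ideal $I\not\subseteq\mathfrak m$ satisfies $I+\mathfrak m^N=A$.

**Theorem 1** (Calixto–Macedo [CM, Proposition 2.2 and Theorem 2.5]).

**(a)** *For a thick datum and an ideal $I\subseteq J$, the module $K_{A/I}(M)$ is simple if and only if $I=J$.*

**(b)** *Up to parity change, the finite-dimensional simple $\mathfrak g[A]$-modules are exactly the products*
$$K_{A/J_1}(M_1)\otimes\dots\otimes K_{A/J_l}(M_l)\otimes E_{l+1}\otimes\dots\otimes E_r\qquad(0\le l\le r).$$
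*Here $\mathfrak m_1,\dots,\mathfrak m_r$ are distinct maximal ideals, $(M_i,J_i)$ comes from a thick datum at $\mathfrak m_i$, and $E_i$ is a finite-dimensional simple evaluation module at $\mathfrak m_i$.*

This also covers $\mathfrak{psl}(n|n)[A]$, whose modules are the $\mathfrak{sl}(n|n)[A]$-modules killed by $z(A)$.

### Previous work

Eswara Rao [R1] treated multiloop superalgebras of types $A$ and $C$. For general $A$, Savage [S, Theorem 7.2] proved that every finite-dimensional simple module is a quotient of a Kac-like module.

Calixto and Macedo start from Savage's results and identify these quotients. They show that each nonzero submodule of $K_{A/J}(M)$ contains $p\otimes v$, where $p$ spans the top exterior power and $v$ is a highest weight vector. They then choose coordinates and a maximal monomial not killed by $\theta$, and use them to build a raising operator $p^\star$. Finally, they obtain $p^\star p\otimes v\ne0$ by repeatedly applying three commutation formulas to a product of $2\dim\mathfrak g_{-1}[A/J]$ odd elements.

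In the arXiv version this last computation is left to the reader. Moreover, $\star$ is defined only on divisors of the chosen monomial, and these need not span $A/J$. For example, take $A=\mathbb C[t_1,t_2,t_3]$ and $\theta(f)=\sum_i(\partial_i^2f)(0)$. Then $\dim A/J=5$, but the monomial has at most four divisors.

More recently, Chen and Wang [CW] gave simplicity criteria for Kac modules when $A=\mathbb C[t]/(t^{\ell+1})$, including infinite-dimensional ones. They use odd reflections and a central element whose eigenvalue is a product over odd roots. They note that part of their framework extends to map superalgebras.

### What is new

The new contribution is the proof of Theorem 1 in Sections 2 and 3. The top-degree computation is replaced by one commutator identity, equation (2). The proof needs no roots, highest weights, odd reflections or coordinates on $A$, and it treats all $\mathfrak g$ at once.

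We also prove the reduction to a single maximal ideal, so no result of [S] or [CM] is assumed. Besides the PBW theorem and elementary commutative algebra, we use two textbook facts about finite-dimensional Lie algebras and their finite-dimensional modules.

- **Lie's theorem.** A solvable ideal acts by scalars on a simple module.
- **Direct sums.** The simple modules over a direct sum are exactly the tensor products of simple modules over the summands.

Separating singular vectors by a quadratic operator is the classical Casimir argument, and our operator is the odd part of a Casimir element. Related operators for map superalgebras appear in [R2]. For truncated current Lie algebras, Wilson [W] showed that the top power of $t$ governs the simplicity of Verma modules. The element $a_1$ below plays that role. Lemma 3 is a standard principle (compare [S] and [ChM]), which we prove in full.

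Section 4 treats extensions and is not needed for Theorem 1.

## 2. The number operator

For a $\mathfrak g[A]$-module $L$, put
$$L^+=\{v\in L:\mathfrak g_1[A]v=0\}.$$
This is a $\mathfrak g_0[A]$-submodule.

**Proposition 2.** *For a thick datum, $K=K_{A/J}(M)$ satisfies $K^+=M$.*

*Proof.* Put $B=A/J$, a finite-dimensional local algebra with nilpotent maximal ideal $\mathfrak n=\mathfrak m/J$. Define $\chi\in\mathfrak g_0^*$ by $\chi(\mathfrak s)=0$ and $\chi(z)=1$. For $h\in\mathfrak g_0$ and $a\in B$, set
$$\overline{h(a)}=h(a)-\chi(h)\theta(a).$$
This operator preserves $M$, and it kills $M$ if $a\in\mathfrak n$.

*Dual bases.* The pairing $\chi([x,y])$ between $\mathfrak g_1$ and $\mathfrak g_{-1}$ is $\mathfrak s$-invariant. It is nonzero because $\mathfrak g=[\mathfrak g,\mathfrak g]$, so it is nondegenerate because $\mathfrak g_{\pm1}$ are simple. Choose dual bases $(x_i)$ of $\mathfrak g_1$ and $(y_i)$ of $\mathfrak g_{-1}$.

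The form $\theta(ab)$ on $B$ is nondegenerate, since $J$ is the largest ideal in $\ker\theta$. Take $b_1=1$ and a basis $b_2,\dots,b_d$ of $\mathfrak n$, and let $(a_j)$ be the dual basis of $B$. Since $\theta(a_1\mathfrak n)=0\ne\theta(\mathfrak n)$, the element $a_1$ is not a unit. Thus
$$\text{for every }j,\qquad a_j\in\mathfrak n\quad\text{or}\quad b_j\in\mathfrak n. \tag{1}$$
For $c\in B$ we also have $\sum_j b_j\otimes a_jc=\sum_j b_jc\otimes a_j$. Indeed, the isomorphism $B\otimes B\to\operatorname{End}B$, $b\otimes a\mapsto b\,\theta(a\,\cdot\,)$, sends both sides to multiplication by $c$.

*The operator.* Define
$$D=\sum_{i,j}y_i(b_j)\,x_i(a_j).$$
It preserves degrees and kills $K^+$. Elements of $\mathfrak g_{-1}[B]$ anticommute, so for $y\in\mathfrak g_{-1}$ and $c\in B$,
$$[D,y(c)]=\sum_{i,j}y_i(b_j)\,[x_i,y](a_jc)=\sum_{i,j}y_i(b_jc)\,[x_i,y](a_j).$$
Since $\sum_i\chi([x_i,y])y_i=y$ and $\sum_j\theta(a_j)b_j=1$, this says
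$$[D,y(c)]=y(c)+\sum_{i,j}y_i(b_jc)\,\overline{[x_i,y](a_j)}. \tag{2}$$

*The error term raises a filtration.* Let $F_p\subseteq K$ be spanned by the vectors
$$w=u_1(c_1)\cdots u_k(c_k)v$$
with $k\ge0$, $u_t\in\mathfrak g_{-1}$, $v\in M$, $c_t\in\mathfrak n^{p_t}$ and $\sum_tp_t\ge p$. Here $\mathfrak n^0=B$. Then $F_0=K$. Also $F_p=0$ for large $p$, because $\mathfrak n$ is nilpotent and the degrees in $K$ are bounded.

If $c\in\mathfrak n^q$, then $y(c)$ maps $F_p$ into $F_{p+q}$. The relation $[\overline{h(a)},y(c)]=[h,y](ac)$ shows that $\overline{h(a)}$ preserves $F_p$, and maps it into $F_{p+1}$ if $a\in\mathfrak n$. By (1), the sum on the right of (2) therefore maps $F_p$ into $F_{p+q+1}$ whenever $c\in\mathfrak n^q$.

For $w\in F_p$ as above, we have $Dv=0$, and hence
$$Dw=\sum_{t=1}^k u_1(c_1)\cdots[D,u_t(c_t)]\cdots u_k(c_k)v\equiv kw\pmod{F_{p+1}}.$$
So $D-k$ is nilpotent in degree $k$, and $D$ is invertible in every positive degree. Consequently $M\subseteq K^+\subseteq\ker D\subseteq M$. ∎

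## 3. Proof of Theorem 1

**Lemma 3.** *A finite-dimensional $\mathfrak g[A]$-module $L$ is simple if and only if $L^+$ is a simple $\mathfrak g_0[A]$-module that generates $L$. In that case $L^+$ determines $L$ up to isomorphism.*

*Proof.* Each of $\mathfrak g_{\pm1}[A]$ acts through a finite-dimensional space of anticommuting operators, so all sufficiently long products from that space vanish. Hence, if $L\ne0$, then $L^+\neq0$ and $L^-:=\mathfrak g_{-1}[A]L\ne L$. In particular, every nonzero submodule meets $L^+$ nontrivially. This proves the "if" direction.

Let $L$ be simple, and let $N\subseteq L^+$ be any nonzero $\mathfrak g_0[A]$-submodule. It generates $L$, so PBW gives
$$L=U(\mathfrak g_{-1}[A])N=N+L^-.$$
If $L^+\cap L^-$ were nonzero, taking it as $N$ would give $L=L^-$. So $L^+\cap L^-=0$, and the displayed equation forces $N=L^+$. Thus $L^+$ is simple and $L=L^+\oplus L^-$.

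Finally, let $L_1,L_2$ be simple, and let $\Gamma$ be the graph of an isomorphism $L_1^+\to L_2^+$. The submodule of $L_1\oplus L_2$ generated by $\Gamma$ lies in $\Gamma\oplus L_1^-\oplus L_2^-$. It therefore contains neither $L_1$ nor $L_2$, and so meets both in zero. Its two projections are then isomorphisms. ∎

**Proof of Theorem 1(a).** The module $K_{A/J}(M)$ is simple by Proposition 2 and Lemma 3. If $I\subsetneq J$, the surjection $K_{A/I}(M)\to K_{A/J}(M)$ kills the nonzero subspace $\mathfrak g_{-1}[J/I]\otimes M$. So $K_{A/I}(M)$ is not simple. ∎

**Proof of Theorem 1(b).** Suppose that $A\to B_1\times\dots\times B_r$ is a surjective algebra map and that $L_i$ is a finite-dimensional simple $\mathfrak g[B_i]$-module, with each $B_i$ finite-dimensional. Then $\mathfrak g[A]$ maps onto $\bigoplus_i\mathfrak g[B_i]$, whose summands act on separate tensor factors. Hence
$$(L_1\otimes\dots\otimes L_r)^+=L_1^+\otimes\dots\otimes L_r^+. \tag{3}$$
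This $\mathfrak g_0[A]$-module is simple and generates $\bigotimes_iL_i$, so $\bigotimes_iL_i$ is simple by Lemma 3. By part (a) and the Chinese remainder theorem, all the products listed in (b) are simple.

Conversely, let $L$ be finite-dimensional and simple. Let $I$ be the kernel of the linear map $A\to\operatorname{Hom}(\mathfrak g,\operatorname{End}L)$ given by the action. It has finite codimension, and it is an ideal because $\mathfrak g\otimes ab=[\mathfrak g\otimes a,\mathfrak g\otimes b]$. Write $A/I=B_1\times\dots\times B_r$ with each $B_i$ local. Let $\mathfrak n_i$ be the maximal ideal of $B_i$, and $\mathfrak m_i$ its preimage in $A$.

By Lemma 3, $L^+$ is simple over the Lie algebra $\bigoplus_i\mathfrak g_0[B_i]$. After a parity change it is even, and
$$L^+\cong M_1\otimes\dots\otimes M_r$$
with $M_i$ simple over $\mathfrak g_0[B_i]$. By Lie's theorem, $z(B_i)\oplus\mathfrak s[\mathfrak n_i]$ acts on $M_i$ by scalars. The subspace $\mathfrak s[\mathfrak n_i]$ is spanned by commutators, which have trace zero, so it acts by zero. Thus $M_i$ comes from a datum at $\mathfrak m_i$, with associated ideal $J_i$.

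Let $L_i$ be a simple quotient of the finite-dimensional module $K_{A/J_i}(M_i)$. The image of $M_i$ is a nonzero submodule of the simple module $L_i^+$, so $L_i^+\cong M_i$. By (3) and Lemma 3,
$$L\cong L_1\otimes\dots\otimes L_r.$$
If the $i$th datum is thick, then $L_i=K_{A/J_i}(M_i)$ by part (a). Otherwise $J_i=\mathfrak m_i$, and $L_i$ is an evaluation module. ∎

## 4. Supplement: extensions

The second main theorem of Calixto and Macedo [CM, Theorem 3.3] describes extensions in four cases, using spectral sequences. When $\theta_1=\theta_2$, it gives only a vanishing criterion. Proposition 2 leads to one formula covering all cases.

As in [CM], Hom and Ext are taken over the enveloping algebra with no parity restriction. Lemma 3 and its proof apply unchanged. Scale $z$ to act as $\pm\varepsilon$ on $\mathfrak g_{\pm1}$, where $\varepsilon=0$ for $\mathfrak{sl}(n|n)$ and $\varepsilon=1$ otherwise.

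Take two data $(\mathfrak m,\theta_i,V_i)$, $i=1,2$, at least one of them thick. Let $L_i$ be the finite-dimensional simple module with $L_i^+=M_i$. Put
$$J=J_1\cap J_2,\qquad H_{ij}=\operatorname{Hom}_{\mathfrak g_0[A]}(\mathfrak g_{-1}[J_i]\otimes M_i,\,M_j).$$

**Theorem 4.** *There is an isomorphism*
$$\operatorname{Ext}^1_{\mathfrak g[A]}(L_1,L_2)\cong H_{12}\oplus H_{21}\oplus\operatorname{Ext}^1_{\mathfrak g_0[A/J^2]}(M_1,M_2).$$
*Moreover, $H_{ij}=0$ unless $\theta_i-\theta_j=\varepsilon\,\mathrm{ev}_{\mathfrak m}$, and the last summand is zero unless $\theta_1=\theta_2$.*

*Proof.* The last assertion holds because $z(A)$ is central in $\mathfrak g_0[A]$.

An element of $H_{ij}$ is a module map $\mathfrak g_{-1}[J_i]\to\operatorname{Hom}(M_i,M_j)$. The target is killed by $\mathfrak s[\mathfrak m]$, so the map factors through $\mathfrak g_{-1}\otimes J_i/\mathfrak mJ_i$. The element $z(a)$ acts as $-\varepsilon\,\mathrm{ev}_{\mathfrak m}(a)$ on this quotient and as $\theta_j(a)-\theta_i(a)$ on the target. This proves the assertion about $H_{ij}$.

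Every extension of $L_1$ by $L_2$ is killed by $[\mathfrak g[J],\mathfrak g[J]]=\mathfrak g[J^2]$. For $a\in\mathfrak m$, the operator $\operatorname{ad}z(a)$ is nilpotent on $\mathfrak g[A/J^2]$. So the generalized eigenspaces of $z(a)$ are submodules, and its only eigenvalue on $L_i$ is $\theta_i(a)$. If $\theta_1|_{\mathfrak m}\ne\theta_2|_{\mathfrak m}$, every extension therefore splits and both sides of the formula vanish.

Assume now that $\theta_1|_{\mathfrak m}=\theta_2|_{\mathfrak m}$. Then both data are thick, $J_1=J_2=J$, and $L_i=K_B(M_i)$ with $B=A/J$. Give $\mathfrak g_{\mp1}[A]$ degree $\pm1$, and write degrees as superscripts. Splitting cocycles and coboundaries into homogeneous parts gives
$$\operatorname{Ext}^1_{\mathfrak g[A]}(L_1,L_2)=\bigoplus_{r\in\mathbb Z}X_r.$$
Here $X_r$ classifies graded extensions $0\to L_2\langle r\rangle\to E\to L_1\to0$, where the shift $\langle r\rangle$ puts $M_2$ in degree $r$.

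*The case $r>0$.* Let $W$ be the kernel of $K_A(M_1)\to L_1$. By PBW, it is generated by its lowest component $W^1=\mathfrak g_{-1}[J]\otimes M_1$.

There is no nonzero graded map $K_A(M_1)\to L_2\langle r\rangle$. Every graded extension of $K_A(M_1)$ by $L_2\langle r\rangle$ has lowest component $M_1$, so it splits by the universal property of induction. The long exact sequence now gives
$$X_r\cong\operatorname{Hom}_{\mathrm{gr}}(W,L_2\langle r\rangle).$$
This is zero for $r>1$. For $r=1$, restriction to $W^1$ embeds it in $H_{12}$.

Conversely, each $f\in H_{12}$ induces a map $K_A(W^1)\to L_2$. The kernel of $K_A(W^1)\to W$ is graded and meets $W^1$ in zero. Its image in $L_2$ is therefore a proper submodule, hence zero. So $f$ extends to $W$, and $X_1\cong H_{12}$.

*The case $r<0$.* The Chevalley anti-involution of $\mathfrak g$ fixes a Cartan subalgebra pointwise and exchanges $\mathfrak g_{\pm1}$. Extend it $A$-linearly and use it to make dual spaces into modules. This exact duality preserves degrees and fixes $M_i$ up to isomorphism. By Lemma 3 it also fixes $L_i$. It exchanges the two ends of an extension, so $X_{-1}\cong H_{21}$ and $X_r=0$ for $r<-1$.

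*The case $r=0$.* Taking degree zero gives a linear map
$$X_0\to\operatorname{Ext}^1_{\mathfrak g_0[A/J^2]}(M_1,M_2).$$
It is injective, since a module complement to $M_2$ in $E^0$ generates a complement to $L_2$ in $E$.

For surjectivity, let $0\to M_2\to N\to M_1\to0$ be an extension over $\mathfrak g_0[A/J^2]$. Let $E$ be the quotient of $K_{A/J^2}(N)$ by its largest graded submodule lying in positive degrees. Then $E^+=E^0=N$, because a singular vector of positive degree generates a submodule lying in positive degrees. By Lemma 3, $M_2$ generates a copy of $L_2$ in $E$. It remains to show that $E/L_2\cong L_1$.

The map
$$\mathfrak g_{-1}[B]\otimes M_2\to\operatorname{Hom}(\mathfrak g_1[B],M_2),\qquad w\mapsto(x\mapsto xw),$$
is injective by Proposition 2, and hence bijective by dimension. Take $y\in\mathfrak g_{-1}[J]$ and $v\in N$. The map $x\mapsto xyv=[x,y]v$ on $\mathfrak g_1[A]$ takes values in $M_2$ and kills $\mathfrak g_1[J]$. So some $w\in L_2$ of degree one satisfies $yv-w\in E^+\cap E^1=0$.

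Thus $\mathfrak g_{-1}[J]N\subseteq L_2$. It follows that $E/L_2$ is a nonzero quotient of the simple module $K_A(M_1)/W=L_1$. ∎

**Recovering [CM, Theorem 3.3].** Suppose that $\theta_1\neq\theta_2$, and put $\delta=\theta_1(1)-\theta_2(1)$. Theorem 4 gives $H_{12}$ if $\delta\in\mathbb Z_{\ge0}$, gives $H_{21}$ if $\delta\in\mathbb Z_{\le0}$, and gives zero if $\delta\notin\mathbb Z$. These are parts (a)–(c) of that theorem.

Part (d) states that, for $\theta_1=\theta_2$, the group vanishes exactly when $\operatorname{Ext}^1_{\mathfrak g_0[A]}(M_1,M_2)$ does. Let $R$ be $A$ or $A/J^2$. Then $\mathfrak g_0[R]=\mathfrak s\ltimes\mathfrak r$, where $\mathfrak r=z(R)\oplus\mathfrak s[\mathfrak mR]$ acts trivially on $T=\operatorname{Hom}(M_1,M_2)$. By Whitehead's lemma $H^1(\mathfrak s,T)=0$, each extension class has a unique cocycle vanishing on $\mathfrak s$. Such cocycles are the $\mathfrak s$-maps $\mathfrak r/[\mathfrak r,\mathfrak r]\to T$, so
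$$\operatorname{Ext}^1_{\mathfrak g_0[R]}(M_1,M_2)\cong\operatorname{Hom}_{\mathfrak s}\bigl(z(R)\oplus(\mathfrak s\otimes\mathfrak m/\mathfrak m^2),\,T\bigr). \tag{4}$$
This vanishes for one choice of $R$ exactly when it vanishes for the other. If $\varepsilon=1$, then $H_{12}=H_{21}=0$, and part (d) follows.

For $\mathfrak{sl}(n|n)$, part (d) as stated in the arXiv version needs the extra terms $H_{12}$ and $H_{21}$. For example, take $A=\mathbb C[t]$, $\theta_1(f)=\theta_2(f)=f'(0)$, $V_1=\mathbb C$ and $V_2=\mathfrak g_{-1}$. Then (4) is zero, while $H_{12}\cong(J/\mathfrak mJ)^*\neq0$.
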